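\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{setup}[defn]{Setup}
\newtheorem{example}[defn]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem*{thma}{Theorem}

\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
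\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\oX}{{\overline{X}}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Diff}{\mathrm{Diff}}

\title[The restriction theorem without the l.c.i.-defect]{The restriction theorem for adjoint ideals without the l.c.i.-defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $\Q$-Gorenstein subvariety $X$ of a smooth complex variety, the restriction theorem of Takagi and Eisenstein is an exact sequence ending in a multiplier ideal on $X$ that is made smaller by the l.c.i.-defect of $X$. We remove the defect. Takagi's adjoint ideal has a canonical enlargement that maps onto the whole multiplier ideal, with an explicit kernel. This remains true on a $\Q$-Gorenstein ambient variety if $\cO_X$ has finite projective dimension. A free resolution of $\cO_X$ gives a finer sequence, from which we obtain a sharp inversion of adjunction for Gorenstein subvarieties. We also compute the restriction of Takagi's own ideal, to all orders, on any ambient variety that is smooth at the generic points of $X$.
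\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex variety $A$ and a formal sum $Z$ of closed subschemes of $A$ with positive real coefficients. Many arguments with the multiplier ideal $\cJ(A,Z)$ proceed by induction on the dimension, see \cite[Chapters 9--11]{Laz}. They rest on the restriction theorem. For a smooth hypersurface $X$ not contained in the support of $Z$, this is the exact sequence
\begin{equation}\label{classical}
0 \to \cI_X\cdot\cJ(A,Z) \to \adj_X(A,Z) \to \cJ(X,Z_{|X}) \to 0 .
\end{equation}

Takagi \cite{T2} defined the adjoint ideal $\adj_X(A,Z)$ for subvarieties of any codimension $c$, and computed its restriction when $X$ is normal and Gorenstein. For $X$ a $\Q$-Gorenstein subvariety of index $r$, Eisenstein \cite[Theorem 5.1]{E1} obtained the exact sequence
\begin{equation}\label{eisenstein}
0 \to \cJ(A,cX+Z) \to \adj_X(A,Z) \to \cJ\Big(X,\frac1r\V(J_r)+Z_{|X}\Big) \to 0,
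\end{equation}
where $J_r$ is the l.c.i.-defect ideal. Takagi \cite{T3} reproved the restriction formula in characteristic $p$, and Smolkin \cite{Sm} extended his comparison with test ideals to singular $A$. Ein, Ishii and Musta\c t\u a \cite{EIM} allowed $X$ to be arbitrary, with the Mather--Jacobian multiplier ideal as the last term; see also \cite{dFD}. There are also versions for log canonical centers, in which the correction term comes from the canonical bundle formula \cite{E2,FH}.

The defect can be large. For the klt singularity $\frac13(1,1,1)\subseteq\C^{10}$ and $Z=0$, the last term of \eqref{eisenstein} is the fifth power of the maximal ideal \cite[Example 1.8]{T2}. One would like a sequence that ends, as \eqref{classical} does, in $\cJ(X,Z_{|X})$ itself. Our main result is that \eqref{classical} holds in every codimension once the middle term is enlarged.

\begin{thma}[Theorem \ref{main}] Let $X\subsetneq A$ be $\Q$-Gorenstein varieties such that $\cO_X$ has finite projective dimension over $\cO_A$, as it does when $A$ is smooth. Suppose that $X$ is not contained in the support of $Z$. There is a canonically defined ideal $\Adj_X(A,Z)$ with
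\[\adj_X(A,Z)\subseteq \Adj_X(A,Z)\subseteq \cJ(A,Z)\]
for which restriction to $X$ gives an exact sequence
\[0 \to \cI_X\cdot\cJ(A,Z) \to \Adj_X(A,Z) \to \cJ(X,Z_{|X}) \to 0 .\]
\end{thma}

Thus for smooth $A$ the sequence \eqref{eisenstein} is contained, term by term, in a sequence with no defect. In general the kernel has to grow: if $X$ is klt and $Z=0$, it must be $\cI_X$. We prove the theorem for every normal $X$ with a boundary, which covers the multiplier ideals of de Fernex and Hacon \cite{dFH}. The hypothesis on projective dimension cannot be omitted, even on a quadric cone (Example \ref{cone}). For smooth $A$, the inclusion $\cJ(X,Z_{|X})\subseteq\cJ(A,Z)\cdot\cO_X$ can be extracted from Takagi's results on test ideals in \cite{T1}. The exact sequence says more, namely that the extensions can be chosen $\cO_X$-linearly modulo $\cI_X\cdot\cJ(A,Z)$.

The extensions can also be made to vanish along the syzygies of $X$. Take a locally free resolution $F$ of $\cO_X$ with $F_0=\cO_A$, and let $S_i$ be the zero scheme of its $i$-th differential, so that $S_1=X$. Theorem \ref{syzygy} gives an exact sequence
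\[0 \to \cI_X\cdot\cJ(A,S_2+\dots+S_c+Z) \to \Adj_F(A,Z) \to \cJ(X,Z_{|X}) \to 0\]
whose middle term lies in the adjoint ideal formed with $S_1+\dots+S_c$ in place of $cX$. For a Koszul resolution on a smooth variety this is exactly \eqref{eisenstein}.

Here is an application. Takagi \cite{T1} proved that if $A$ is smooth and $(X,Z_{|X})$ is log canonical at $x$, then so is $(A,X+Z)$. When $X$ is Gorenstein and $c\ge2$, we show that
\[(A,\ 2X+(c-2)x+Z)\]
is log canonical at $x$. The coefficient $2$ is optimal already for $c=3$.

Finally we determine the restriction of Takagi's own ideal with no hypothesis on projective dimension.

\begin{thma}[Theorem \ref{singular}] Let $A$ be a $\Q$-Gorenstein variety and let $X$ be a reduced subscheme of pure codimension $c$, with no component contained in $A_{\mathrm{sing}}$ or in the support of $Z$. Then restriction gives an exact sequence
\[0 \to \cJ(A,cX+Z) \to \adj_X(A,Z) \to \cJ(X,\Diff+Z_{|X}) \to 0,\]
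where $\Diff$ is given by the image of $(\bigwedge^c\cI_X/\cI_X^2)^{\otimes r}\otimes\cO_A(-rK_A)$ among the rational $r$-anticanonical forms on $X$, and $rK_A$ is Cartier.
\end{thma}

The full statement drops the $\Q$-Gorenstein hypothesis and treats $(c+m)X$ for all integers $m\ge0$. The condition on $A_{\mathrm{sing}}$ is necessary. For $\Q$-Gorenstein $A$ and $m=0$, the kernel was found in \cite[Lemma 3.6]{E1}, and what we add is the closed formula for the quotient.

The main theorem comes from reading a multiplier ideal as a sheaf of morphisms in the derived category. If $A$ is smooth and $\pi:Y\to A$ is a log resolution of $Z$, duality and local vanishing give
\[\cJ(A,Z)\otimes\cO_X=\sHom\big(R\pi_*\cO_Y(\lfloor \pi^{-1}Z\rfloor),\cO_X\big).\]
A section of $\cJ(X,Z_{|X})$ defines such a morphism by multiplication on a variety lying over $X$. Maps out of $R\pi_*\cO_Y$ were used to study singularities by Kov\'acs \cite{Kov}, and to describe multiplier ideals by McDonald \cite{Mc}. Our model is Fedder's lifting of $p^{-e}$-linear maps to a regular ambient ring \cite{Fe}, as used by Schwede \cite{Sc}. Local vanishing takes the place of the flatness of Frobenius.

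\section{Conventions}\label{conv}

The following terms and standard facts are used throughout.

\begin{enumerate}
\item We work over $\C$. Varieties are integral, $\Q$-Gorenstein varieties are normal, and Gorenstein varieties are Cohen--Macaulay. We abbreviate simple normal crossings to snc. Projective bundles parametrize quotients.

\item A \emph{combination} on a variety $V$ is a finite formal sum $Z=\sum t_jZ_j$ of proper closed subschemes with $t_j\in\R_{>0}$. If every $Z_j$ pulls back to a Cartier divisor under $Y\to V$, we write $Z_Y$ for the resulting $\R$-divisor.

\item A \emph{weight} on $V$ is a pair $B=(\cB,r)$, where $r\geq1$ and $\cB$ is a nonzero coherent $\cO_V$-module of rational sections of $\omega_{V_{\mathrm{reg}}}^{-r}$. On a resolution $Y$ where $\cB\cdot\cO_Y$ is invertible, define a $\Q$-divisor $B_Y$ by
\[\cB\cdot\cO_Y=\omega_Y^{-r}(-rB_Y).\]
Then $-(K_Y+B_Y)$ is nef over $V$, and $K_Y+B_Y$ is compatible with pull-back to higher resolutions. The log discrepancy $a(G;B+Z)$ of a prime divisor $G\subseteq Y$ is $1$ minus the coefficient of $G$ in $B_Y+Z_Y$.

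\item The sections of $\cJ(V,B+Z)$ over an open set $U$ are the rational functions $\Phi$ such that
\[\ord_G\Phi+a(G;B+Z)>0\]
for all divisors $G$ over $U$. On a log resolution $\pi:Y\to V$ this sheaf is $\pi_*\cO_Y(-\lfloor B_Y+Z_Y\rfloor)$. A weight on a reduced scheme is a weight on each component, and $\cJ$ is then the direct sum over the components.

\item A weight is a \emph{boundary} if $V$ is normal and $\cB\subseteq\cO_V(-rK_V)$. In this case $\cJ(V,B+Z)$ is an ideal. A log pair $(V,\Delta)$ of index $r$ corresponds to $\cB=\cO_V(-r(K_V+\Delta))$. For any normal $V$, the boundary $\cB=\cO_V(-rK_V)$ with $r$ sufficiently divisible gives the multiplier ideal of \cite{dFH}. When $rK_V$ is Cartier we call this boundary \emph{trivial} and omit it from the notation; then $B_Y=-K_{Y/V}$.

\item\label{kv} \emph{Local vanishing} is the following form of the Kawamata--Viehweg theorem. Let $\pi:Y\to V$ be projective and birational with $Y$ smooth. If the fractional part of an $\R$-divisor $\Theta$ has snc support and $-(K_Y+\Theta)$ is $\pi$-nef, then $R^i\pi_*\cO_Y(-\lfloor\Theta\rfloor)=0$ for $i>0$.

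If $V$ is smooth and both $\Xi$ and $\pi^*\Xi$ have snc support, then the divisor $K_{Y/V}-\lfloor\pi^*\Xi\rfloor+\pi^*\lfloor\Xi\rfloor$ is effective and exceptional \cite[Lemma 9.2.19]{Laz}. Hence
\[R\pi_*\cO_Y(K_{Y/V}-\lfloor\pi^*\Xi\rfloor)=\cO_V(-\lfloor\Xi\rfloor).\]

\item Local vanishing applied to a Koszul complex gives Skoda's theorem \cite[Section 9.6]{Laz}: if $\fq$ is generated by $c$ elements, then
\[\cJ(V,B+c\V(\fq)+Z)=\fq\cdot\cJ(V,B+(c-1)\V(\fq)+Z).\]

\item We normalize the dualizing complex $\omega_V^\bullet$ so that its lowest cohomology sheaf $\omega_V$ is in degree zero. For complexes, $\sHom$ means $\cH^0R\sHom$. If $\pi:Y\to V$ is a resolution, $\cF$ is coherent on $Y$, and $F$ is a perfect complex on $V$, Grothendieck duality gives
\begin{equation}\label{duality}
R\sHom(R\pi_*\cF,\ \omega_V^\bullet\otimes^LF)=R\pi_*R\sHom(\cF,\omega_Y)\otimes^LF .
\end{equation}
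\end{enumerate}

\section{A valuative definition of the adjoint ideal}

We need adjoint ideals in which $cX$ is replaced by a combination that agrees with a multiple of $X$ only generically.

\begin{setup}\label{setup}\
\begin{enumerate}
\item[(a)] Let $A$ be a variety with a weight $B=(\cB,r)$, and let $X$ be a reduced closed subscheme of pure codimension $c\ge1$. At each generic point of $X$ we assume that $A$ is smooth and $\cB=\omega_A^{-r}$. Let $Z$ be a combination whose support contains no component of $X$.

\item[(b)] We consider combinations $W=W_1+\dots+W_k+Z$, where each subscheme $W_j$ either agrees with $X$ at all generic points of $X$, or contains none of these points. Let $t(W)$ be the number of $W_j$ of the first kind.

\item[(c)] Choose a closed set $T$ that contains no component of $X$, such that over $A^\circ=A\setminus T$ both $A$ and $X$ are smooth, $\cB=\omega_A^{-r}$, $Z$ is empty, and each $W_j$ is $X$ or empty. We are free to enlarge $T$. Put $X^\circ=X\setminus T$.

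\item[(d)] Choose a projective resolution $\pi:Y\to A$ that is the blow-up of $X^\circ$ over $A^\circ$, and let $E$ be the closure of $\pi^{-1}(X^\circ)$. We require that $B_Y$, $X_Y$, $W_Y$ and $T_Y$ be defined, and that $E+T_Y$ have snc support. Put
\[D_W=E-\lfloor B_Y+W_Y\rfloor .\]
\end{enumerate}
\end{setup}

The divisor $E$ is smooth. Indeed, two of its components could meet only inside $T_Y$, and the snc condition excludes this. The coefficient of $B_Y+W_Y$ along $E$ is the integer $t(W)-c+1$, and all its other components lie in $T_Y$.

\begin{defn}
The sections of $\cA_X(A,B+W)$ over $U$ are the rational functions $\Phi$ such that $\ord_G\Phi+a(G;B+W)\ge0$ for all divisors $G$ over $U$, with strict inequality unless $G$ is a component of $E$. We set
\[\adj_X(A,B+Z)=\cA_X(A,B+cX+Z).\]
\end{defn}

Part (a) of the next lemma shows that for the trivial boundary this is the ideal of \cite{T2} and \cite{E1}.

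\begin{lemma}\label{vanishing} In Setup \ref{setup} the following hold.
\begin{enumerate}
\item[(a)] $\pi_*\cO_Y(D_W)=\cA_X(A,B+W)$ and $R\pi_*\cO_Y(D_W-E)=\cJ(A,B+W)$.
\item[(b)] If $t(W)>0$, then $R^i\pi_*\cO_Y(D_W)=0$ for $i>0$.
\item[(c)] If $0<t(W)<c$, then $R\pi_*\cO_E(D_W)=0$ and $\cA_X(A,B+W)=\cJ(A,B+W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Theta=B_Y+W_Y$. The inequalities at the prime divisors of $Y$ say that $\Phi$ is a section of $\cO_Y(D_W)$. Conversely, such a section satisfies $\Theta-\operatorname{div}\Phi\le E+\{\Theta\}$. Since $E$ is smooth, the snc pair $(Y,E+\{\Theta\})$ is plt \cite[Corollary 2.31]{KM}. This gives the inequalities at all other divisors. The second formula in (a) is local vanishing.

If $t(W)>0$ and $0<\epsilon\ll\gamma\ll1$, then $\gamma T_Y-\epsilon W_Y$ has small negative coefficients along $E$ and small positive coefficients along $T_Y$. Therefore
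\[D_W=-\lfloor B_Y+(1-\epsilon)W_Y+\gamma T_Y\rfloor,\]
and local vanishing proves (b).

By (a) and (b), the sheaf $\cO_E(D_W)$ has no higher direct images. Its direct image is torsion-free on $X$, with general fiber $H^0(\bP^{c-1},\cO(t(W)-c))$. This proves (c).
\end{proof}

\section{Conormal sheaves and the adjunction formula}

Over $X^\circ$ the conormal sequence gives an isomorphism $\bigwedge^c(\cI_X/\cI_X^2)\otimes\omega_A^{-1}\cong\omega_X^{-1}$. We use it to restrict weights.

\begin{defn}
The \emph{different} of $B$ on $X$ is the weight $\Diff=(\cD,r)$, where $\cD$ is the image of $(\bigwedge^c\cI_X/\cI_X^2)^{\otimes r}\otimes\cB$ in the sheaf of rational sections of $\omega_{X^\circ}^{-r}$, taken on each component.
\end{defn}

In \cite{E1} the adjunction formula is computed with Jacobian matrices on a factorizing resolution. We compare $E$ with a projective bundle, which needs no coordinates on $A$ along $T$.

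\begin{setup}\label{bundle}
Choose a projective resolution $f:\oX\to X$ that is an isomorphism over $X^\circ$, such that $T_\oX$ is a divisor with snc support, $Z_\oX$ is defined, $f^*\cB/\mathrm{torsion}$ is invertible, and
\[Q=f^*(\cI_X/\cI_X^2)/\mathrm{torsion}\]
is locally free. Let $p:P=\bP(Q)\to\oX$ be the projection.

Over $X^\circ$ we have $E=P$. The map $E\dashrightarrow P$ becomes a morphism after blowing up smooth centers that lie over $T$ and have normal crossings with the preimage of $T$. Blowing up the same centers in $Y$ preserves Setup \ref{setup}. So we may assume that there are morphisms
\[E\xrightarrow{\ g\ }P\xrightarrow{\ p\ }\oX\xrightarrow{\ f\ }X,\qquad q=p\circ g .\]
Then $\cO_E(-X_Y)=g^*\cO_P(1)$, because both are invertible quotients of $\pi^*\cI_X\otimes\cO_E$ and they agree over $X^\circ$.
\end{setup}

\begin{thm}\label{adjunction} As $\Q$-divisors on $E$,
\[(B_Y+cX_Y-E)_{|E}=q^*\Diff_\oX-K_{E/P}.\]
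\end{thm}
\begin{proof}
Put $\Theta=B_Y+cX_Y-E$. It has no component in common with $E$, and
\begin{equation}\label{theta}
\cB\cdot\cI_X^{cr}\cdot\cO_Y=\omega_Y(E)^{-r}(-r\Theta).
\end{equation}
Fix $e\in E$. Choose local sections $y_1,\dots,y_c$ of $\cI_X$ that give a basis of $Q$ at $q(e)$, with $y_1$ generating $\cO_P(1)$ at $g(e)$. Then $y_1$ generates $\cI_X\cdot\cO_Y$ at $e$, and the functions $u_j=y_j/y_1$ for $2\le j\le c$ give fiber coordinates on $P$ near $g(e)$. Choose a local section $\sigma$ of $\cB$ that generates $\cB\cdot\cO_Y$ at $e$. It also generates $f^*\cB/\mathrm{torsion}$ at $q(e)$, since the two invertible sheaves have the same pull-back to $E$.

The element $\sigma\otimes(y_1\wedge\dots\wedge y_c)^{r}$ generates $\cD\cdot\cO_\oX$ at $q(e)$. Its inverse $\tau$ is a rational $r$-canonical form on $\oX$ with divisor $-r\Diff_\oX$ near $q(e)$. By \eqref{theta}, the residue $\rho$ of $\sigma^{-1}y_1^{-cr}$ along $E$ is a rational $r$-canonical form with divisor $-r\Theta_{|E}$ near $e$. The identity
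\[\frac{dy_1\wedge\dots\wedge dy_c}{y_1^c}=\frac{dy_1}{y_1}\wedge du_2\wedge\dots\wedge du_c\]
shows that
\[\rho=\pm\, q^*\tau\otimes(du_2\wedge\dots\wedge du_c)^{r}.\]
As a form on $P$, the right side has divisor $-rp^*\Diff_\oX$ near $g(e)$. Its divisor on $E$ is therefore $rK_{E/P}-rq^*\Diff_\oX$ near $e$.
\end{proof}

All our direct images from $E$ are computed by the following lemma.

\begin{lemma}\label{push} Let $\Xi$ be an $\R$-divisor on $\oX$ supported on $T_\oX$. For $m\ge0$,
\begin{align*}
Rq_*\big(\cO_E(K_{E/P}-\lfloor q^*\Xi\rfloor)\otimes g^*\cO_P(m)\big)&=\Sym^mQ\otimes\cO_\oX(-\lfloor\Xi\rfloor),\\
Rq_*\big(\omega_E(-\lfloor q^*\Xi\rfloor)\big)&=\omega_\oX(-\lfloor\Xi\rfloor)[1-c].
\end{align*}
\end{lemma}
\begin{proof}
Both $p^*\Xi$ and $q^*\Xi$ have snc support, and $\lfloor p^*\Xi\rfloor=p^*\lfloor\Xi\rfloor$. By item (\ref{kv}) of Section \ref{conv},
\[Rg_*\cO_E(K_{E/P}-\lfloor q^*\Xi\rfloor)=p^*\cO_\oX(-\lfloor\Xi\rfloor).\]
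Now use the projection formula, together with $Rp_*\cO_P(m)=\Sym^mQ$ and $Rp_*\omega_P=\omega_\oX[1-c]$.
\end{proof}

We next compare $\Diff$ with the known correction terms. Let $n=\dim X$. For $X$ a $\Q$-Gorenstein variety of index $r$, let $\cI_{r,X}\cdot\cO_X(rK_X)$ be the image of $(\Omega_X^n)^{\otimes r}$. The l.c.i.-defect ideal satisfies $\overline{J_r\cdot\cI_{r,X}}=\overline{\Jac_X^r}$, see \cite[Section 9]{EM}.

\begin{prop}\label{compare} Suppose that $A$ is smooth and $B$ is trivial. Then $\cJ(X,\Diff+Z_{|X})$ is the Mather--Jacobian multiplier ideal of \cite{EIM}. If $X$ is $\Q$-Gorenstein of index $r$, it equals $\cJ(X,\frac1r\V(J_r)+Z_{|X})$.
\end{prop}
\begin{proof}
Take $B=(\omega_A^{-1},1)$. The pairing of $\Omega_X^n$ with $\cD$ has as its image the ideal of $c\times c$ minors of the Jacobian matrix, which is $\Jac_X$. Let $\Jac_f\cdot\omega_\oX$ be the image of $f^*\Omega_X^n$. We obtain
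\[\Jac_X\cdot\cO_\oX=\Jac_f\cdot\cO_\oX(-\Diff_\oX),\]
so $-\Diff_\oX$ is the Mather--Jacobian discrepancy divisor. In the $\Q$-Gorenstein case we also have $\Jac_f^r=\cI_{r,X}\cdot\cO_\oX(-rK_{\oX/X})$. Hence the coefficient of a prime divisor $G$ in $\Diff_\oX+K_{\oX/X}$ is $\ord_G\Jac_X-\frac1r\ord_G\cI_{r,X}=\frac1r\ord_GJ_r$.
\end{proof}

\section{Takagi's adjoint ideal on a singular variety}

The two preceding sections give the general form of \eqref{eisenstein}.

\begin{thm}\label{singular} Let $A$, $B$, $X$ and $Z$ be as in Setup \ref{setup}(a). Restriction to $X$ gives an exact sequence
\[0\to\cJ(A,B+cX+Z)\to\adj_X(A,B+Z)\to\cJ(X,\Diff+Z_{|X})\to0 .\]
More generally, let $m\geq 0$, $W=(c+m)X+Z$ and $\Xi=\Diff_\oX+Z_\oX$. Taking the class in $\cI_X^m/\cI_X^{m+1}$ at the generic points of $X$ gives an exact sequence
\[0\to\cJ(A,B+W)\to\cA_X(A,B+W)\to f_*\big(\Sym^mQ\otimes\cO_\oX(-\lfloor\Xi\rfloor)\big)\to0 .\]
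The middle term satisfies local vanishing: $R^i\pi_*\cO_Y(D_W)=0$ for $i>0$.
\end{thm}
\begin{proof}
By Lemma \ref{vanishing}(a), the direct image of
\[0\to\cO_Y(D_W-E)\to\cO_Y(D_W)\to\cO_E(D_W)\to0\]
is exact and has the stated first two terms. Write
\[D_W=-\lfloor B_Y+cX_Y-E+Z_Y\rfloor-mX_Y .\]
The divisor being rounded is supported on $T_Y$, so rounding commutes with restriction to $E$. Theorem \ref{adjunction} gives
\[\cO_E(D_W)=\cO_E(K_{E/P}-\lfloor q^*\Xi\rfloor)\otimes g^*\cO_P(m),\]
and Lemma \ref{push} identifies the third term. The description of the map is read off over $A^\circ$, where $D_W=-mE$. The last assertion is Lemma \ref{vanishing}(b).
\end{proof}

By Proposition \ref{compare}, the case of smooth $A$, trivial $B$ and $m=0$ recovers \eqref{eisenstein} and its extension in \cite{EIM}.

\begin{remark}
Smoothness at the generic points of $X$ is necessary. Suppose that $B$ is a boundary and that $A$ is singular at a generic point $\eta$ of $X$. Let $\fq$ be a reduction of $\fm_\eta$ generated by $c$ elements. Skoda's theorem gives $\cJ(A,B+cX+Z)_\eta\subseteq\fq\subsetneq\fm_\eta$. On the other hand, if an ideal has nonzero restriction to $X$ at $\eta$, then the kernel of the restriction map has stalk $\fm_\eta$.
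\end{remark}

\section{The restriction theorem without the defect}

\begin{setup}\label{mainsetup}
From now on $A$ is $\Q$-Gorenstein with the trivial boundary, and $X\subsetneq A$ is a normal closed subvariety of codimension $c$ such that $\cO_X$ has finite projective dimension over $\cO_A$. We fix a boundary $C$ on $X$ and a combination $Z$ on $A$ whose support does not contain $X$.
\end{setup}

At a smooth point of $X$ the residue field has finite projective dimension over $\cO_X$, hence over $\cO_A$. So $A$ is smooth along $X_{\mathrm{reg}}$, and Setups \ref{setup} and \ref{bundle} apply.

Choose a rational top form that generates $\omega_A$ at the generic point of $X$, and use it to define the divisors $K_A$ and $K_Y$. Then $\Lambda=(K_A)_{|X}$ is an integral $\Q$-Cartier Weil divisor on $X$. We take $T$ to contain the support of $K_A$ and the locus where $C$ is not trivial, and we choose $\oX$ so that $C_\oX$ is defined. Put
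\[\cK=\omega_A^\bullet\otimes^L\cO_X .\]
If $A$ is smooth, $\cK$ is the line bundle $\cO_X(\Lambda)$. In general we have the following.

\begin{lemma}\label{depth} The complex $\cK$ has no cohomology in negative degrees, and $\cH^0(\cK)=\cO_X(\Lambda)$. The natural map $\omega_A\to\cK$ is the restriction $\omega_A\to\cO_X(\Lambda)$ followed by the canonical map $\cO_X(\Lambda)\to\cK$.
\end{lemma}
\begin{proof}
Let $\Sigma=X_{\mathrm{sing}}$ and let $j:A\setminus\Sigma\to A$ be the inclusion. Then $j^*\cK$ is the line bundle $\cO(\Lambda)$ on $X_{\mathrm{reg}}$, placed in degree zero. Let $y\in\Sigma$ be any point of the scheme, and put $d=\dim\cO_{A,y}$. The local cohomology of $\omega^\bullet_{A,y}$ at the maximal ideal is concentrated in degree $d$. Hence that of $\cK_y$ vanishes in degrees below $d-\pd\cO_{X,y}$. By the Auslander--Buchsbaum formula and the normality of $X$,
\[d-\pd\cO_{X,y}\ \ge\ \depth\cO_{A,y}-\pd\cO_{X,y}=\depth\cO_{X,y}\ \ge\ 2 .\]
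It follows that $\cH^i_\Sigma(\cK)=0$ for $i\le1$. Thus $\cH^i(\cK)=R^ij_*j^*\cK$ for $i\le0$, which proves the first assertion. A map from a sheaf to $\cK$ therefore factors uniquely through $\cO_X(\Lambda)$, and the factorization can be identified on $X_{\mathrm{reg}}$.
\end{proof}

Put $L=\lfloor\pi^*K_A+Z_Y\rfloor$. Then $R\pi_*\cO_Y(K_Y-L)=\cJ(A,Z)$. Since $\cO_X$ is a perfect complex on $A$, formula \eqref{duality} gives
\begin{equation}\label{dual}
R\sHom(R\pi_*\cO_Y(L),\cK)=\cJ(A,Z)\otimes^L\cO_X .
\end{equation}
In degree zero this reads
\[\sHom(R\pi_*\cO_Y(L),\cK)=\cJ(A,Z)/\cI_X\cJ(A,Z).\]
The class of $\Phi\in\cJ(A,Z)$ corresponds to the composite
\begin{equation}\label{classofphi}
R\pi_*\cO_Y(L)\xrightarrow{\ \Phi\ }R\pi_*\omega_Y=\pi_*\omega_Y\to\omega_A\to\cO_X(\Lambda)\to\cK .
\end{equation}

We now produce such morphisms from functions on $X$. On $E$ consider the divisor
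\[\Gamma=K_{E/P}-\lfloor q^*(C_\oX-f^*\Lambda)\rfloor .\]
By Lemma \ref{push} and local vanishing,
\[R\pi_*\cO_E(\Gamma)=f_*\cO_\oX(\lceil f^*\Lambda-C_\oX\rceil)\subseteq\cO_X(\Lambda).\]
The inclusion holds because $\Lambda$ is integral and $f_*C_\oX\ge0$.

Let $\phi$ be a local section of $\cJ(X,C+Z_{|X})$. By Lemma \ref{push} it is a section of $\cO_E(K_{E/P}-\lfloor q^*(C_\oX+Z_\oX)\rfloor)$. We have $L_{|E}=\lfloor q^*(f^*\Lambda+Z_\oX)\rfloor$ and
\[\lfloor q^*(f^*\Lambda+Z_\oX)\rfloor+\lfloor q^*(C_\oX-f^*\Lambda)\rfloor\le\lfloor q^*(C_\oX+Z_\oX)\rfloor .\]
So multiplication by $\phi$ maps $\cO_E(L)$ to $\cO_E(\Gamma)$, and we obtain a morphism
\[\kappa(\phi):\ R\pi_*\cO_E(L)\xrightarrow{\ \phi\ }R\pi_*\cO_E(\Gamma)\to\cO_X(\Lambda)\to\cK .\]

\begin{defn}\label{Adj}
Let $\theta(\phi)$ be the composite of the restriction $R\pi_*\cO_Y(L)\to R\pi_*\cO_E(L)$ with $\kappa(\phi)$. This defines an $\cO_X$-linear map
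\[\theta:\cJ(X,C+Z_{|X})\to\cJ(A,Z)/\cI_X\cJ(A,Z).\]
We let $\Adj_X(A,Z;C)\subseteq\cJ(A,Z)$ be the preimage of the image of $\theta$, and omit $C$ when it is trivial.
\end{defn}

\begin{thm}\label{main} In Setup \ref{mainsetup} the following hold.
\begin{enumerate}
\item[(a)] The ideal $\Adj_X(A,Z;C)$ depends only on $A$, $X$, $Z$ and $C$.
\item[(b)] Restriction to $X$ gives an exact sequence
\[0\to\cI_X\cdot\cJ(A,Z)\to\Adj_X(A,Z;C)\to\cJ(X,C+Z_{|X})\to0 .\]
\item[(c)] Suppose that $C=(\cO_X(-rK_X),r)$ with $rK_A$ Cartier. This includes the trivial boundary on a $\Q$-Gorenstein $X$. Then $\adj_X(A,Z)\subseteq\Adj_X(A,Z;C)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Changing the rational top form multiplies the sources and targets of our morphisms by the same rational function, which is a unit at the generic point of $X$. This does not affect $\theta$.

Any two choices of $(T,Y,\oX)$ are dominated by a third. So suppose that a second choice, written with primes, dominates the first, and let $\mu:Y'\to Y$ be the induced morphism. We have $\mu^*L\le L'$, and the pull-back map $R\pi_*\cO_Y(L)\to R\pi'_*\cO_{Y'}(L')$ is dual to the identity of $\cJ(A,Z)$. Write $\Gamma=\lceil\Gamma_0\rceil$ with $\Gamma_0=K_{E/P}+q^*(f^*\Lambda-C_\oX)$. Since $P'=P\times_\oX\oX'$, we have $\Gamma_0'=K_{E'/E}+\mu^*\Gamma_0$. Item (\ref{kv}) of Section \ref{conv} gives $\mu^*\Gamma\le\Gamma'$, and shows that $\cO_E(\Gamma)$ and $\cO_{E'}(\Gamma')$ push forward to the same subsheaf of $\cO_X(\Lambda)$. Pull-back commutes with restriction to $E$ and with multiplication by $\phi$. Hence $\theta=\theta'$.

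(b) We claim that the composite of $\theta$ with the natural map $\cJ(A,Z)/\cI_X\cJ(A,Z)\to\cO_X$ is the inclusion. As $X$ is integral, it suffices to check this over $A^\circ$. There $L=0$, $\Gamma=0$ and $R\pi_*\cO_Y=\cO_A$, and $\theta(\phi)$ is the map $\cO_A\to\cO_X$ sending $1$ to $\phi$. This proves the claim. Consequently restriction maps
\[\Adj_X(A,Z;C)/\cI_X\cJ(A,Z)=\operatorname{im}\theta\]
isomorphically onto $\cJ(X,C+Z_{|X})$.

(c) The sheaf $\cD$ agrees with $\cO_X(-rK_X)$ on $X_{\mathrm{reg}}$, because $A$ is smooth there. Since $\cO_X(-rK_X)$ is reflexive, it contains $\cD$. Thus $C_\oX\le\Diff_\oX$.

Let $\Phi$ be a local section of $\adj_X(A,Z)$. By Theorem \ref{singular}, $\phi=\Phi_{|X}$ lies in $\cJ(X,C+Z_{|X})$. Since $D_{cX+Z}=K_Y+E-cX_Y-L$, multiplication by $\Phi$ maps $\cO_Y(L)$ into
\[\cG=\cO_Y(K_Y+E-cX_Y)\subseteq\omega_Y .\]
The sheaf $\cG$ has no higher direct images. This is Lemma \ref{vanishing}(b) for $W=cX$ and the weight generated by the inverse of our top form. By Theorem \ref{adjunction},
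\[(K_Y+E-cX_Y)_{|E}=K_{E/P}+q^*(f^*\Lambda-\Diff_\oX)\le\Gamma .\]
Hence both \eqref{classofphi} and $\theta(\phi)$ have the form
\[R\pi_*\cO_Y(L)\xrightarrow{\ \Phi\ }R\pi_*\cG=\pi_*\cG\to\cO_X(\Lambda)\to\cK .\]
For \eqref{classofphi} the middle arrow passes through $\omega_A$, and for $\theta(\phi)$ it passes through $\pi_*\cO_E(\Gamma)$. In both cases it is the map of sheaves that restricts a rational function to $X$. So the class of $\Phi$ is $\theta(\phi)$.
\end{proof}

\begin{example}\label{cone}
Finite projective dimension cannot be omitted. Let $A=\V(xy-z^2)\subseteq\C^3$, let $X$ be the line $x=z=0$, and let $Z=\frac12\V(y)$. Then $\cJ(X,Z_{|X})=\cO_X$. The function $y$ vanishes to order two along the line $y=z=0$, so $\cJ(A,Z)$ vanishes on that line, and in particular at the origin. No subsheaf of $\cJ(A,Z)$ restricts onto $\cO_X$.
\end{example}

The ideal $\Adj_X$ is not defined as the direct image of a line bundle. The role of local vanishing in extending global sections is played by the following statement.

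\begin{cor}\label{extension} Let $F$ be a finite locally free resolution of $\cO_X$ with $F_0=\cO_A$. Let $\cL$ be a line bundle on $A$ such that
\[H^i(A,\cL\otimes F_i\otimes\cJ(A,Z))=0\quad\text{for all } i\ge1 .\]
Then every global section of $\cL\otimes\cJ(X,C+Z_{|X})$ extends to a global section of $\cL\otimes\Adj_X(A,Z;C)$.
\end{cor}
\begin{proof}
For a global section $\phi$, the construction of $\theta(\phi)$ gives a global morphism $R\pi_*\cO_Y(L)\to\cL\otimes\cK$. By \eqref{dual} this is an element of $\mathbb{H}^0(A,\cL\otimes F\otimes\cJ(A,Z))$. The hypothesis implies that $H^0(A,\cL\otimes\cJ(A,Z))$ maps onto this group, and any preimage is the required extension.
\end{proof}

For example, let $X\subseteq\bP^N$ be normal and arithmetically Gorenstein of positive dimension, with $\omega_X=\cO_X(a)$. Let $Z=\sum t_jZ_j$, where $Z_j$ is cut out by forms of degree $d_j$. The shifts in the minimal graded resolution are at most $a+N+1$. By Nadel vanishing, the corollary applies to $\cL=\cO(k)$ as soon as $k>a+\sum t_jd_j$. This is the same condition as for a complete intersection.

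\section{Syzygies and inversion of adjunction}

We keep Setup \ref{mainsetup}. Let
\[F:\quad\cdots\to F_2\xrightarrow{\ d_2\ }F_1\xrightarrow{\ d_1\ }F_0=\cO_A\]
be a finite locally free resolution of $\cO_X$. For $1\le i\le c$, let $S_i$ be the subscheme defined by the entries of $d_i$. In particular $S_1=X$.

At the generic point of $X$, the complex $F$ is the direct sum of a Koszul complex and a split exact complex. So each $S_i$ either agrees with $X$ at this point or misses it, as Setup \ref{setup}(b) requires.

\begin{thm}\label{syzygy} There is an ideal
\[\Adj_F(A,Z;C)\subseteq\Adj_X(A,Z;C)\cap\cA_X(A,S_1+\dots+S_c+Z)\]
for which restriction to $X$ gives an exact sequence
\[0\to\cI_X\cdot\cJ(A,S_2+\dots+S_c+Z)\to\Adj_F(A,Z;C)\to\cJ(X,C+Z_{|X})\to0 .\]
\end{thm}
\begin{proof}
Choose $T$, $Y$ and $\oX$ so that they also serve for the $S_i$. Put $W^i=S_{i+1}+\dots+S_c+Z$ for $0\le i<c$, and $W^i=Z$ for $i\ge c$. Write $D_i=D_{W^i}$ and $D=D_c=K_Y+E-L$.

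We have $R\sHom(\cO_E(L),\omega_Y)=\cO_E(D)[-1]$. So \eqref{duality} identifies $\kappa(\phi)$ with a section of the hyper-direct image $R^{-1}\pi_*(\pi^*F\otimes\cO_E(D))$. The dual of the restriction $\cO_Y(L)\to\cO_E(L)$ is, up to sign, the connecting morphism $\cO_E(D)[-1]\to\cO_Y(D-E)$. Hence $\theta(\phi)=\pm\partial\kappa(\phi)$, where $\partial$ is the connecting homomorphism for the direct images of
\begin{equation}\label{big}
0\to\pi^*F\otimes\cO_Y(D-E)\to\pi^*F\otimes\cO_Y(D)\to\pi^*F\otimes\cO_E(D)\to0 .
\end{equation}
We will lift $\kappa(\phi)$ to a smaller sequence of complexes.

For $1\le i\le c$ we have $D_{i-1}=D_i-(S_i)_Y$, and $\pi^*d_i$ vanishes along $(S_i)_Y$. So the sheaves $\cV_i=\pi^*F_i\otimes\cO_Y(D_i)$ form a subcomplex $\cV$ of the middle term of \eqref{big}. Define a subcomplex $\cV'\subseteq\cV$ by
\[\cV'_0=\cV_0,\qquad\cV'_i=\cV_i(-E)\quad(i\ge1).\]
Because $S_1=X$, we have $D_0\le D-E$. Thus $\cV'$ lies in the first term of \eqref{big}, and
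\begin{equation}\label{small}
0\to\cV'\to\cV\to\cV''\to0
\end{equation}
maps to \eqref{big}. Here $\cV''_0=0$ and $\cV''_i=\pi^*F_i\otimes\cO_E(D_i)$ for $i\ge1$.

By Lemma \ref{vanishing}(a) and (b), the terms of $\cV'$ have no higher direct images. Therefore
\[R^0\pi_*\cV'=\operatorname{coker}\big(F_1\otimes\cJ(A,W^1)\to\cA_X(A,W^0)\big)=\frac{\cA_X(A,W^0)}{\cI_X\cdot\cJ(A,W^1)} .\]

Next we compute the direct images of $\cV''$. Let $i\ge1$, so that $t(W^i)<c$. If $t(W^i)>0$, then $R\pi_*\cO_E(D_i)=0$ by Lemma \ref{vanishing}(c), and we put $\cM_i=0$. If $t(W^i)=0$, then $\cO_E(D_i)=\omega_E(-\lfloor q^*\Xi_i\rfloor)$ with $\Xi_i=f^*\Lambda+W^i_\oX$. Lemma \ref{push} and local vanishing then give
\[R\pi_*\cO_E(D_i)=\cM_i[1-c],\qquad\cM_i=f_*\omega_\oX(-\lfloor\Xi_i\rfloor).\]
Put also $\cM_0=0$. Each natural map $\cM_i\to\cM_c$ is injective: either its source is zero, or it is a generic isomorphism of torsion-free sheaves on $X$.

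It follows that the sheaves $F_i\otimes\cM_i$ form a subcomplex of $F\otimes\cM_c$, and that the two complexes agree in degrees $i\ge c$. They therefore have the same homology in degree $c$. In the last terms of \eqref{small} and \eqref{big}, every sheaf has its direct image concentrated in degree $c-1$. So
\[R^{-1}\pi_*\cV''=\cH_c(F_\bullet\otimes\cM_\bullet)\ \xrightarrow{\ \sim\ }\ \cH_c(F\otimes\cM_c)=R^{-1}\pi_*(\pi^*F\otimes\cO_E(D)).\]

Thus $\kappa(\phi)$ lifts uniquely to $R^{-1}\pi_*\cV''$. Applying the connecting homomorphism of \eqref{small}, with the sign above, we obtain an $\cO_A$-linear map
\[\theta_F:\cJ(X,C+Z_{|X})\to\frac{\cA_X(A,W^0)}{\cI_X\cdot\cJ(A,W^1)}\]
that lifts $\theta$. Let $\Adj_F(A,Z;C)\subseteq\cA_X(A,W^0)$ be the preimage of the image of $\theta_F$. It lies in $\Adj_X(A,Z;C)$. The composite of $\theta_F$ with restriction to $X$ is the inclusion, because this holds for $\theta$. The exact sequence follows as in Theorem \ref{main}(b).
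\end{proof}

\begin{remark}
Suppose that $F$ is the Koszul complex of a regular sequence and that $C$ is trivial. Then every $S_i$ equals $X$, so $\Adj_F(A,Z)\subseteq\adj_X(A,Z)$. By Skoda's theorem the kernel in Theorem \ref{syzygy} is $\cJ(A,cX+Z)$. The different is trivial, so comparison with Theorem \ref{singular} gives $\Adj_F(A,Z)=\adj_X(A,Z)$.
\end{remark}

To pass to log canonical pairs we use repeated extension, an idea of Kawakita \cite{Ka}. Assume from now on that $\dim X\ge1$, and let $x\in X$ be a closed point.

\begin{cor}\label{lc} If $(X,C+Z_{|X})$ is log canonical near $x$, then so is $(A,S_1+\dots+S_c+Z)$.
\end{cor}
\begin{proof}
Suppose not. As $\dim A\ge2$, there is then a divisor $G$ with center $x$ and
\[a(G;S_1+\dots+S_c+Z)=-\beta<0,\]
see \cite[Section 7]{EM}. Choose a nonzero $\phi\in\cO_{X,x}$ that vanishes on the non-klt locus of $(X,C+Z_{|X})$. For every $0<\epsilon<1$ we have
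\[\phi\in\cJ(X,C+Z_{|X}+(1-\epsilon)\V(\phi))_x .\]
Let $\Phi\in\cO_{A,x}$ be any lift of $\phi$, and choose $\epsilon$ with $\epsilon\ord_G\Phi<\beta$. Theorem \ref{syzygy}, applied near $x$ to $Z+(1-\epsilon)\V(\Phi)$, gives another lift $\Phi'$ with
\[\ord_G\Phi'\ge(1-\epsilon)\ord_G\Phi+\beta>\ord_G\Phi .\]
So $\phi$ has lifts of arbitrarily large order along $G$. Since $A$ is normal, Izumi's theorem \cite{Re} bounds $\ord_G$ by a constant multiple of the $\fm_x$-adic order. Hence $\phi$ lies in every power of the maximal ideal of $\cO_{X,x}$, which is impossible.
\end{proof}

\begin{cor}\label{gorenstein} Let $A$ be smooth, and let $X$ be normal and Gorenstein of codimension $c\ge2$. Near $x$,
\[\cJ(X,Z_{|X})\subseteq\cA_X(A,2X+(c-2)x+Z)\cdot\cO_X,\]
and for $c\ge3$ one may replace $\cA_X$ by $\cJ$. If $(X,Z_{|X})$ is log canonical near $x$, then so is $(A,2X+(c-2)x+Z)$.
\end{cor}
\begin{proof}
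Extend the minimal free resolution of $\cO_{X,x}$ to a resolution $F$ on a neighborhood of $x$. By minimality, every $S_i$ contains $x$. Since $X$ is Gorenstein, $F$ has length $c$, the module $F_c$ has rank one, and the cokernel of $d_c^\vee$ is $\mathcal{E}xt^c(\cO_X,\cO_A)\cong\cO_X$. Hence $S_c=X=S_1$. Now apply Theorem \ref{syzygy}, Lemma \ref{vanishing}(c) and Corollary \ref{lc}.
\end{proof}

\begin{example}
For $k\ge2$, let $X\subseteq A=\C^{2k+1}$ be defined by the $2k\times2k$ Pfaffians of a general skew-symmetric $(2k+1)\times(2k+1)$ matrix of linear forms, and let $x$ be the origin. By \cite{BE}, $X$ is Gorenstein of codimension $3$, with graded resolution
\[0\to\cO(-2k-1)\to\cO(-k-1)^{2k+1}\to\cO(-k)^{2k+1}\to\cO .\]
So $X$ is the cone over a variety $V\subseteq\bP^{2k}$ with $\omega_V\cong\cO_V$. This $V$ is a general linear section of the generic Pfaffian variety, which has rational singularities \cite[Section 6.4]{We}. Hence $V$ has canonical singularities, and $X$ is normal and log canonical \cite[Lemma 3.1]{Ko}.

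The exceptional divisor of the blow-up of $x$ has log discrepancy $2k+1-tk-s$ with respect to $(A,tX+sx)$. This is zero for $(t,s)=(2,1)$, so neither coefficient in Corollary \ref{gorenstein} can be increased for $c=3$. Letting $k$ grow shows that $2$ cannot be replaced by a larger constant even if the term $(c-2)x$ is dropped.
\end{example}

\end{document}
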